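# Bounded Modal Logic over Single Structures

Claude

*Autonomous unpublished manuscript*

*The Limits of Completeness and Decidability*

**Abstract.** Bounded Modal Logic (BML), due to Murase and Maniwa, describes the scopes and stages of multi-stage programs by birelational Kripke structures. Its completeness theorem, however, uses infinite growing families of such structures and yields no decision procedure.

This paper determines, by the number and polarity of quantifiers, when the families can be avoided. Without negative quantifiers, BML is complete for single structures and decidable. Without quantifiers, it is complete for finite structures and PSPACE-complete. For the whole language, a restart rule axiomatizes validity in single structures.

The restrictions are sharp. One positive quantifier destroys the finite model property. One negative quantifier makes BML incomplete for single structures and undecidable, even with a single atom.

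## 1 Introduction

**Kripke Semantics for Multi-Stage Programming.** Modal logics give type systems for programs that generate code: S4 handles closed code [7], and linear-time temporal logic handles open code [6]. Murase and Maniwa [16] unify the two in BML, whose formulas are

$$A,B ::= p \mid A\to B \mid \Box^{\gamma}A \mid \forall\gamma\succeq\delta.\,A .$$

The *classifiers* $\gamma,\delta$ name scopes, and $!$ names the global scope. The formula $\Box^\gamma A$, written $\Box^{\succeq\gamma}A$ in [16], is the type of code that may depend on scope $\gamma$. We abbreviate $\Box^{!}$ to $\Box$.

The scopes of a program form a *structure*, with one preorder for nesting and another for stage transition. The completeness theorem of [16] concerns *models*, which are growing families of structures.

**Structures versus Growing Families.** The difference is visible in the logic. Consider

$$\Phi^-=\bigl(\forall\gamma\succeq{!}.\,(\Box^\gamma p\to p)\bigr)\to((p\to\Box p)\to p)\to p .$$

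In a single structure, either $p$ holds at some scope and the first premise gives $p$, or $p$ holds nowhere and the second does. In a growing family, a scope satisfying $p$ may appear only later, and $\Phi^-$ turns out to be underivable. So we ask: *when do single structures, or finite ones, suffice for completeness, and when is derivability decidable?*

**Our Result: A Classification by Quantifier Polarity.** In a judgment $\Gamma\vdash A$, the formula $A$ occurs *positively* and the hypotheses occur *negatively*. The sign flips in the antecedent of an implication. A judgment is *positive* if all its quantifiers occur positively. A formula is *closed* if it has no free classifier other than $!$.

**Theorem 1.1.**

1. An arbitrary judgment is valid in all structures iff it is derivable in BML with restart.
2. For positive judgments, BML itself is complete for structures, and derivability is decidable.
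3. For quantifier-free judgments of size $n$, BML is complete for structures with at most $n2^n$ elements, and derivability is PSPACE-complete.
4. Consider closed formulas with one atom and one quantifier occurrence.
   - If the occurrence is positive, completeness for finite models fails.
   - If it is negative, completeness fails both for structures and for finite models, and derivability is $\Sigma^0_1$-complete.

Derivability is type inhabitation for the term calculus of [16], so the complexity statements apply to that problem too.

**Contributions and Organization.** Section 2 recalls BML. Section 3 proves (1) and treats $\Phi^-$. Section 4 proves (2), (3) and the positive case of (4). Section 5 proves undecidability, which is the main construction, and completes (4). Detailed proofs are in the appendices.

## 2 Natural Deduction and Kripke Semantics

The definitions in this section are those of [16]. A context $\Gamma$ is a list of items and has a *position* $\mathrm{pos}(\Gamma)$. The empty context declares $!$ and has position $!$. The table shows the effect of appending an item, with $\gamma$ freshly declared and $\delta$ already declared.

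| Item | New position | New edges |
|---|---|---|
| $A^\gamma$ | $\gamma$ | $\mathrm{pos}(\Gamma)\preceq\gamma$ |
| $\blacktriangleright^{\gamma\succeq\delta}$ | $\gamma$ | $\delta\preceq\gamma$ and $\mathrm{pos}(\Gamma)\sqsubseteq\gamma$ |
| $\blacktriangleleft^{\delta}$ | $\delta$ | none |
| $\gamma\succeq\delta$ | unchanged | $\delta\preceq\gamma$ |

The preorder $\preceq_\Gamma$ is generated by the $\preceq$-edges, and $\sqsubseteq_\Gamma$ by all edges. Appending $\blacktriangleleft^\delta$ requires $\delta\sqsubseteq_\Gamma\mathrm{pos}(\Gamma)$, so $\blacktriangleleft^!$ is always allowed. Free classifiers of formulas must be declared. The rules are as follows, with $\gamma$ not free in $B$ in →I and □I.

$$\frac{A^\gamma\in\Gamma\quad\gamma\preceq_\Gamma\mathrm{pos}(\Gamma)}{\Gamma\vdash A}\,\text{Hyp}\qquad
\frac{\Gamma,A^\gamma\vdash B}{\Gamma\vdash A\to B}\,{\to}\text{I}\qquad
\frac{\Gamma\vdash A\to B\quad\Gamma\vdash A}{\Gamma\vdash B}\,{\to}\text{E}$$

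$$\frac{\Gamma,\blacktriangleright^{\gamma\succeq\delta}\vdash B}{\Gamma\vdash\Box^\delta B}\,\Box\text{I}\qquad
\frac{\Gamma,\blacktriangleleft^\gamma\vdash\Box^\delta A\quad\delta\preceq_\Gamma\mathrm{pos}(\Gamma)}{\Gamma\vdash A}\,\Box\text{E}$$

$$\frac{\Gamma,\gamma\succeq\delta\vdash A}{\Gamma\vdash\forall\gamma\succeq\delta.A}\,\forall\text{I}\qquad
\frac{\Gamma\vdash\forall\gamma\succeq\delta.A\quad\delta\preceq_\Gamma\alpha}{\Gamma\vdash A[\gamma:=\alpha]}\,\forall\text{E}$$

A *structure* $\langle D,\preceq,\sqsubseteq,V,!\rangle$ has preorders ${\preceq}\subseteq{\sqsubseteq}$ on $D$, a $\preceq$-least element $!$, and a $\preceq$-upward closed set $V(p)$ for each atom. A *model* is a family of structures indexed by a preorder $(W,\preccurlyeq)$. They share their root, and their domains, relations and valuations grow along $\preccurlyeq$. We regard a structure as a model with one world. A model is *finite* if $W$ and all domains are finite.

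A *point* is a pair $(w,d)$ with $d\in D_w$. Put $(w,d)\le(v,e)$ if $w\preccurlyeq v$ and $d\preceq_v e$. Writing elements in place of the classifiers that denote them, $(w,d)$ *forces*

- $p$ iff $d\in V_w(p)$;
- $A\to B$ iff every $(v,e)\ge(w,d)$ that forces $A$ forces $B$;
- $\Box^aA$ iff $(v,e)$ forces $A$ whenever $w\preccurlyeq v$, $d\sqsubseteq_v e$ and $a\preceq_v e$;
- $\forall\gamma\succeq a.A$ iff $(v,d)$ forces $A[\gamma:=e]$ whenever $w\preccurlyeq v$ and $a\preceq_v e$.

Forcing persists along $\le$. We also use three immediate facts.

- A formula $\Box^aA$ persists along $\sqsubseteq$.
- $\Box^aA$ implies $\Box^{a'}A$ when $a\preceq a'$.
- If $(w,a)$ forces $A$, then every $(w,d)$ forces $\Box^aA$.

A model *refutes* $\Gamma\vdash A$ if there are a world $w$ and an assignment $\rho$ of the declared classifiers into $D_w$ such that $\rho$ preserves the root and all edges, $(w,\rho(\gamma))$ forces $B$ for each $B^\gamma\in\Gamma$, and $(w,\rho(\mathrm{pos}(\Gamma)))$ does not force $A$. Otherwise the judgment is *valid* in the model. By persistency, a closed formula is refuted as soon as it fails at some point.

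**Theorem 2.1 (Murase and Maniwa [16]).** A judgment is derivable iff it is valid in all models.

## 3 Soundness and Completeness for Structures

**Proposition 3.1.** $\Phi^-$ is valid in all structures but is not derivable.

In a single structure, a goal that is false stays false while we examine other scopes. We therefore let a derivation return to an earlier goal and keep the scopes opened in the meantime. This is a labelled form of Gabbay's restart rule (see [9]).

Add context items $\langle\gamma:A\rangle$, called *marks*. They declare nothing, add no edges, and leave the position unchanged. Let $\vdash_r$ have the rules of BML and the two rules below, where $\Gamma\vdash_r\gamma:A$ abbreviates $\Gamma,\blacktriangleleft^!\vdash_r\Box^\gamma A$.

$$\frac{\Gamma,\langle\mathrm{pos}(\Gamma):A\rangle\vdash_r A}{\Gamma\vdash_r A}\,\text{Mark}\qquad
\frac{\langle\gamma:A\rangle\in\Gamma\qquad\Gamma\vdash_r\gamma:A}{\Gamma\vdash_r B}\,\text{Restart}$$

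**Theorem 3.2 (Completeness with Restart).** If $\Gamma$ has no marks, then $\Gamma\vdash_rA$ iff the judgment $\Gamma\vdash A$ is valid in all structures.

## 4 Positive Judgments

Fix a positive judgment $\Gamma\vdash A$ of size $n$. Call the declared classifiers *constants*. Rename the bound classifiers apart from the constants and from each other.

### 4.1 Names and States

A *path* is a sequence $\pi=(\gamma_1,i_1)\cdots(\gamma_k,i_k)$ with $k\ge0$ and indices $i_j\in\mathbb N$, where $\gamma_1,\dots,\gamma_k$ are bound, from the outside in, by the quantifiers enclosing some subformula occurrence $B$. The pair $B\pi$ is then an *instance*, with the sign of $B$. It is *ground* if $\pi$ is empty.

A *name* is a constant or a nonempty path. Let $\gamma_j\pi$ be the prefix of $\pi$ of length $j$, and let $\alpha\pi=\alpha$ for constants. We read $B\pi$ as the formula $B$ with each free $\gamma$ replaced by the name $\gamma\pi$.

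If $\gamma$ is bound by $\forall\gamma\succeq\delta$, the *parent* of $\pi(\gamma,i)$ is $\delta\pi$. Extend $\preceq_\Gamma$ to a preorder $\trianglelefteq$ on names by placing each path above its parent. Let $x^\circ$ be the first constant reached from $x$ by following parents.

For a set $T$ of instances, let $T^\Box$ consist of its members with outermost connective $\Box$. A *base* assigns a set $T_\alpha$ of ground negative instances to each constant, so that

- $B\in T_\alpha$ if $B^\alpha\in\Gamma$;
- $T_\alpha\subseteq T_\beta$ if $\alpha\preceq_\Gamma\beta$;
- $T_\alpha^\Box\subseteq T_\beta$ if $\alpha\sqsubseteq_\Gamma\beta$.

Fix a base, and put $T_x=T_{x^\circ}$ for every name $x$.

**Definition 4.1 (States and Expansions).** A *state* $s=(T,x,C)$ consists of a finite set of negative instances, a name, and a positive instance. Its *support* is the set of all prefixes of the paths occurring in it.

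For a finite set $U$ of negative instances, the pair $(U,x)$ is *saturated* if $T_x\subseteq U$, and $B\in U$ whenever $\Box^yB\in U$ and $y\trianglelefteq x$. Its *demands* are the states $(U,x,B)$ with $(B\to B')\in U$ and $B'\notin U$.

An *expansion* of $s$ is a set $U\supseteq T$ of negative instances with paths in the support of $s$, such that $(U,x)$ is saturated. If $C$ is an instance of an atom, $U$ must contain no instance of that atom. The demands of the expansion are those of $(U,x)$, together with

- $(U\cup\{B\},x,B')$ if $C=B\to B'$;
- $(U^\Box,y,B)$ if $C=\Box^yB$;
- $(U,x,B\,\pi(\gamma,i))$ if $C=(\forall\gamma\succeq\delta.B)\pi$, where $i$ is least with $\pi(\gamma,i)$ outside the support of $s$.

Informally, $(T,x,C)$ asks for a scope above $x$ where $T$ holds and $C$ fails. Let $F(X)$ be the set of states having an expansion whose demands all lie in $X$. The operator $F$ is monotone. Let $\mathcal R$ be its greatest fixed point.

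A *node* is a saturated pair whose demands lie in $\mathcal R$. The base is *good* if $(T_x,x)$ is a node for every name $x$, and $(\emptyset,\mathrm{pos}(\Gamma),A)\in\mathcal R$.

### 4.2 Completeness and Decidability

**Lemma 4.2.** If a model refutes $\Gamma\vdash A$, then there is a good base.

**Lemma 4.3.** The nodes over a good base form a structure that refutes $\Gamma\vdash A$.

Without quantifiers, all names are constants and all instances are ground, so there are at most $n2^n$ nodes. Theorem 2.1 and the two lemmas therefore give the following.

**Theorem 4.4 (Completeness for Structures).** A positive judgment is derivable iff it is valid in all structures. A quantifier-free judgment of size $n$ is derivable iff it is valid in all structures with at most $n2^n$ elements.

**Theorem 4.5 (Decidability).** Derivability of positive judgments is decidable. For quantifier-free judgments it is PSPACE-complete, even with one atom.

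Decidability cannot be obtained from finite countermodels. We adapt the familiar intuitionistic example $\neg\neg\forall x(P(x)\vee\neg P(x))$.

**Proposition 4.6.** The following formula is valid in all finite models but is not derivable:

$$\Phi^+=\Bigl(\bigl(\forall\gamma\succeq{!}.\,(((\Box^\gamma p\to p)\to\Box^\gamma p)\to\Box^\gamma p)\bigr)\to p\Bigr)\to p .$$

## 5 One Negative Quantifier

A *tiling system* $\mathcal T$ is a finite nonempty set $S$ with relations $H_1,H_2\subseteq S^2$. A *tiling* of the plane $\mathbb Z^2$, or of a torus $(\mathbb Z/N)^2$, is a map $\tau$ into $S$ with $(\tau(a),\tau(a+\mathbf e_i))\in H_i$ for all $a$ and both unit vectors $\mathbf e_i$. We use two classical results (see also [3]).

**Theorem 5.1 (Berger [2]; Gurevich and Koryakov [10]).** The set of systems that do not tile the plane is $\Sigma^0_1$-complete. It is recursively inseparable from the set of systems that tile some torus.

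A grid requires constraints on three objects, whereas our quantifier names only one. The key observation is that a scope reached by $\Box^a$ and then $\Box^b$ inherits boxed facts from both $a$ and $b$. At that scope, a formula naming only $d$ can constrain the triangle $a,b,d$.

The quantifier also ranges over these auxiliary scopes, for which the constraints would be false. We exclude them by giving the quantified formula the conclusion $\Box^\delta c$, where $c$ will hold at auxiliary scopes.

A *colour* is a pair $\kappa=(\mathrm{tile}(\kappa),\bar\kappa)\in S\times(\mathbb Z/4)^2$. Write $\kappa\sim\mu$ if $\bar\kappa-\bar\mu$ is nonzero with coordinates in $\{-1,0,1\}$. Say that $\kappa$ *clashes with* $\lambda$ if, for some $i$, we have $\bar\kappa=\bar\lambda+\mathbf e_i$ and $(\mathrm{tile}(\lambda),\mathrm{tile}(\kappa))\notin H_i$.

Take atoms $r$, $t$, and $q_\kappa$ for each colour. Put

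$$c=\Box r,\qquad \mathrm{No}_\kappa=\Box(q_\kappa\to\Box^\delta q_\kappa\to c).$$

The intended reading of $\mathrm{No}_\kappa$ is that $\delta$ has no neighbour of colour $\kappa$. The *duties* of a colour $\lambda$ are these formulas in $\delta$:

- **(D1)** $\mathrm{No}_{\kappa_1}\to\dots\to\mathrm{No}_{\kappa_s}\to c$, for $i=1,2$, where $\kappa_1,\dots,\kappa_s$ list the colours with $\bar\kappa=\bar\lambda+\mathbf e_i$;
- **(D2)** $\mathrm{No}_\kappa$, for each $\kappa$ that clashes with $\lambda$;
- **(D3)** $\Box(\Box^\delta q_\kappa\to\Box^\delta q_\mu\to t)$, for all $\kappa\sim\mu$ both different from $\lambda$;
- **(D4)** $\Box(q_\kappa\to\Box^\delta t\to(\Box^\delta q_\kappa\to c)\to c)$, for all $\kappa$.

Let $A_1,\dots,A_k$ list all formulas $\Box^\delta q_\lambda\to D$ with $D$ a duty of $\lambda$. Let $\lambda_1,\dots,\lambda_l$ list all colours. Define

$$\begin{aligned}
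I&=\Box(q_{\lambda_1}\to c)\to\dots\to\Box(q_{\lambda_l}\to c)\to c,\\
\Theta&=\bigl(A_1\to\dots\to A_k\to(\Box^\delta c\to c)\to c\bigr)\to\Box^\delta c,\\
\Phi_{\mathcal T}&=I\to(\forall\delta\succeq{!}.\,\Theta)\to c .
\end{aligned}$$

The formula $\Phi_{\mathcal T}$ is closed. It has exactly one quantifier occurrence, which is negative.

**Lemma 5.2.** If $\mathcal T$ does not tile the plane, then $\Phi_{\mathcal T}$ is derivable.

**Lemma 5.3.** If $\mathcal T$ tiles the plane, then a structure refutes $\Phi_{\mathcal T}$. If it tiles a torus, then a finite structure does.

**Lemma 5.4 (One Atom).** From $\mathcal T$ one can compute a substitution $\sigma$ of closed quantifier-free formulas in a single atom $p$ for the atoms of $\Phi_{\mathcal T}$, such that Lemma 5.3 also holds for $\sigma\Phi_{\mathcal T}$.

**Theorem 5.5 (Undecidability).** Restrict attention to closed formulas with one atom and one quantifier occurrence, which is negative.

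1. Derivability is $\Sigma^0_1$-complete, with or without restart.
2. No decidable set contains all derivable formulas and contains only formulas valid in all finite structures.
3. Neither validity in all finite structures nor validity in all finite models is recursively enumerable.

*Proof.* Substituting closed formulas for atoms preserves derivations. So $\sigma\Phi_{\mathcal T}$ is derivable if $\mathcal T$ does not tile the plane. It is refuted by a structure if $\mathcal T$ does, and by a finite one if $\mathcal T$ tiles a torus. Theorems 3.2 and 5.1 now give (1) and (2). Both sets in (3) have recursively enumerable complements, and both are undecidable by (2). ∎

By (3), no effective proof system is sound and complete for finite models on this fragment. This completes Theorem 1.1.

## 6 Related Work

**Modal Foundations for Staging.** The closest work is [16]. From it we take Theorem 2.1 and the device of expressing truth at $\gamma$ by $\Box^\gamma$ at the root. Our proof of Theorem 3.2 runs their truth-lemma argument along a single chain of contexts. Later work on classifiers concerns type soundness with mutable state [15] and compilation [5]. We know of no earlier decidability or undecidability result for BML with general bounds or quantifiers. Its fragment with only $\to$ and $\Box^!$ agrees with that of CS4 [16], a logic with the finite model property [1]. Mark and Restart follow Gabbay's rule and resemble the naming constructs of the λμ-calculus [17].

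**Quantifier Polarity.** Mints [13] proved that intuitionistic predicate logic without negative quantifiers is decidable. Dowek and Jiang [8] gave a proof for minimal logic that groups hypotheses by the nesting of eigenvariables. Our tree-shaped states adapt that idea. In minimal predicate logic, the fragment with only negative quantifiers is also decidable, and is EXPSPACE-complete [19]. BML differs here because implications and modalities create new values for its quantifiers.

**Undecidability with Few Variables.** Intuitionistic predicate logic is undecidable with two variables [12], even with one monadic letter [18]. Hybrid logic with a binder and satisfaction operators is undecidable over transitive frames [14]. These results place no bound on the number of binder occurrences, whereas Theorem 5.5 uses one. Encoding many atoms by formulas that describe finite chains is a standard technique [11]. Lemma 5.4 is a version of it for BML.

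## 7 Conclusion and Future Work

Among the fragments of BML defined by bounding the numbers of positive and negative quantifiers, completeness for structures and decidability hold exactly when negative quantifiers are excluded. The finite model property holds exactly when all quantifiers are excluded. In the full language, restart closes the gap between derivability and validity in structures.

We have not determined the exact complexity of positive judgments. We prove PSPACE-hardness, while our algorithm takes time bounded by a tower of exponentials whose height grows with the quantifier depth. The corresponding question for minimal predicate logic is raised in [19]. It would also be useful to interpret restart as a control operator for staged programs.

## A Proofs for Section 3

When we list the relations of a structure, reflexive pairs, pairs starting at the root, and the inclusion of $\preceq$ in $\sqsubseteq$ are understood.

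**Proof of Proposition 3.1.** Validity in structures was shown in Section 1. For a countermodel, take two worlds $w\preccurlyeq v$, both with domain $\{!,x,y\}$ and $x\sqsubseteq y$. Let $p$ hold only at $(v,x)$.

At $(w,x)$, the formula $\Box^ap$ fails for each of the three elements $a$. So does $p\to\Box p$, since $(v,x)$ forces $p$ and $(v,y)$ does not. The only other point above $(w,x)$ forces $p$. Hence $(w,x)$ forces both premises of $\Phi^-$ but not $p$. ∎

**Lemma A.1.** The following hold for $\vdash_r$. In (c)–(g), judgments and relations refer to a fixed context $\Gamma$.

- (a) If $\Gamma\vdash_r\gamma:A$, then $\Gamma,\Delta\vdash_r\gamma:A$.
- (b) If $\Gamma\vdash_r\gamma:A$ and $\gamma\preceq_\Gamma\mathrm{pos}(\Gamma)$, then $\Gamma\vdash_rA$.
- (c) If $A^\gamma\in\Gamma$, then $\gamma:A$.
- (d) If $\gamma:A$ and $\gamma\preceq\delta$, then $\delta:A$.
- (e) If $\gamma:A\to B$ and $\gamma:A$, then $\gamma:B$.
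- (f) If $\gamma:\Box^\alpha A$, $\gamma\sqsubseteq\delta$ and $\alpha\preceq\delta$, then $\delta:A$.
- (g) If $\gamma:\forall\alpha\succeq\beta.A$ and $\beta\preceq\delta$, then $\gamma:A[\alpha:=\delta]$.

*Proof.* For (a), show by induction on derivations that $\Gamma,\blacktriangleleft^!,\Gamma'\vdash_rB$ implies $\Gamma,\Delta,\blacktriangleleft^!,\Gamma'\vdash_rB$, renaming fresh classifiers as needed. Every premise has a context of the same form. Inserting $\Delta$ preserves its position, edges, hypotheses and marks. Item (b) is □E.

To derive a conclusion $\xi:C$ in (c)–(g), it suffices by □I to derive $C$ in $\Gamma'=\Gamma,\blacktriangleleft^!,\blacktriangleright^{\xi'\succeq\xi}$. For (c), use Hyp. For (d), (e) and (g), move the premises into $\Gamma'$ by (a) and (b), and apply →E or ∀E as appropriate. For (f), the context $\Gamma',\blacktriangleleft^\gamma$ is well formed and derives $\Box^\alpha A$ by (a) and (b). Apply □E. ∎

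**Proof of Theorem 3.2.** *Soundness.* Interpret a mark $\langle\gamma:A\rangle$ as the requirement that $A$ be false at $\gamma$. The rules of BML remain sound, because assigning a fresh classifier does not affect earlier marks. For Mark, if $A$ were false at the position, the marked context would be satisfied, and the premise would make $A$ true there. The premises of Restart imply that no assignment satisfies $\Gamma$.

*Completeness.* Call a context *consistent* if it derives $\gamma:B$ for none of its marks $\langle\gamma:B\rangle$. By Restart and Mark,

$$\Delta\nvdash_rB\quad\Longrightarrow\quad\Delta,\langle\mathrm{pos}(\Delta):B\rangle\text{ is consistent.}\tag{1}$$

Suppose $\Gamma\nvdash_rA$. We build a chain of consistent contexts, each extending the last, from $\Gamma_0=\Gamma,\langle\mathrm{pos}(\Gamma):A\rangle$. By dovetailing, we treat every pair $(\gamma,B)$, with $B$ nonatomic, at some step after its classifiers have been declared.

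If $\Gamma_i\vdash_r\gamma:B$, put $\Gamma_{i+1}=\Gamma_i$. Otherwise, by □I, the context $\Delta=\Gamma_i,\blacktriangleleft^!,\blacktriangleright^{\gamma'\succeq\gamma}$ does not derive $B$. With $\delta$ fresh, put

$$\Gamma_{i+1}=\begin{cases}
\Delta,C^\delta,\langle\delta:C'\rangle&\text{if }B=C\to C',\\
\Delta,\blacktriangleright^{\delta\succeq\alpha},\langle\delta:C\rangle&\text{if }B=\Box^\alpha C,\\
\Delta,\delta\succeq\alpha,\langle\gamma':C\rangle&\text{if }B=\forall\delta\succeq\alpha.C .
\end{cases}$$

This context is consistent by the relevant introduction rule and (1).

Call $\gamma:B$ *accepted* if some $\Gamma_i$ derives it. By Lemma A.1(a), no marked pair is accepted. Form a structure from all declared classifiers and the unions of the relations, and let $p$ hold at $\gamma$ iff $\gamma:p$ is accepted. This valuation is upward closed by (d).

We show by induction on the size of $B$ that $B$ holds at $\gamma$ iff $\gamma:B$ is accepted. If it is accepted, use (d)–(g) and the induction hypothesis. If it is not, the step treating $(\gamma,B)$ supplies a counterexample.

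- *Case →.* At $\delta\succeq\gamma$, the formula $C$ holds by (c), and $C'$ fails.
- *Case □.* $C$ fails at $\delta$, where $\gamma\sqsubseteq\delta$ and $\alpha\preceq\delta$.
- *Case ∀.* For the value $\delta\succeq\alpha$, the formula $C$ fails at $\gamma'$, and hence at $\gamma$.

So the identity assignment satisfies $\Gamma$ by (c), and $A$ fails at $\mathrm{pos}(\Gamma)$. ∎

## B Proofs for Section 4

**Proof of Lemma 4.2.** Let the refutation use the world $w_0$ and the assignment $\rho_0$. Let $T_\alpha$ consist of the ground negative instances forced at $(w_0,\rho_0(\alpha))$. By persistency, this is a base.

Let $X$ be the set of states $(T,x,C)$ for which there are a point $(w,d)$ with $w_0\preccurlyeq w$ and a map $\rho$ into $D_w$ such that

- $\rho$ extends $\rho_0$ to the nonempty paths in the support, and is monotone from $\trianglelefteq$ to $\preceq_w$;
- $\rho(x)\preceq_wd$;
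- under $\rho$, the point $(w,d)$ forces all of $T$ but not $C$.

We claim that $X\subseteq F(X)$. Given such a state, let $U$ consist of all negative instances with paths in its support that are forced at $(w,d)$. Then $T_x\subseteq U$, since $\rho_0(x^\circ)\preceq_wd$. If $\Box^yB\in U$ and $y\trianglelefteq x$, then $\rho(y)\preceq_wd$, so $B\in U$. The condition on atoms is clear. Thus $U$ is an expansion.

If $(B\to B')\in U$ and $B'\notin U$, then $(w,d)$ does not force $B$, so $(U,x,B)\in X$. The remaining demand is also in $X$.

- *Case $C=B\to B'$.* Use a point above $(w,d)$ that forces $B$ but not $B'$.
- *Case $C=\Box^yB$.* Use a point witnessing the failure of $C$. It forces $U^\Box$.
- *Case $C=(\forall\gamma\succeq\delta.B)\pi$.* There are $v\succcurlyeq w$ and $e\succeq_v\rho(\delta\pi)$ such that the body fails at $(v,d)$ for the value $e$. Extend $\rho$ by sending the new path to $e$. This preserves monotonicity.

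Hence $X\subseteq\mathcal R$. Clearly $(\emptyset,\mathrm{pos}(\Gamma),A)\in X$.

Finally, let $x$ be any name. The instances in $T_x$ mention only constants, and a constant is below $x$ iff it is below $x^\circ$. So $(T_x,x)$ is saturated. Its demands lie in $X$, as witnessed by the point $(w_0,\rho_0(x^\circ))$ and the map $\rho(y)=\rho_0(y^\circ)$. ∎

**Proof of Lemma 4.3.** On nodes, define

$$(T,x)\preceq(T',x')\iff T\subseteq T'\text{ and }x\trianglelefteq x',\qquad (T,x)\sqsubseteq(T',x')\iff T^\Box\subseteq T'.$$

Let $p$ hold at $(T,x)$ iff $T$ contains an instance of $p$. Interpret a name $y$ by the node $\hat y=(T_y,y)$. Then $\hat y\preceq(T,x)$ iff $y\trianglelefteq x$, because $y\trianglelefteq x$ implies $T_y\subseteq T_x\subseteq T$. In particular $(T_!,!)$ is a root, and we have a structure.

We prove two claims by simultaneous induction on the size of the instance.

1. Every $B\in T$ holds at the node $(T,x)$.
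2. If $(T,x,C)\in\mathcal R$, then $C$ fails at some node $(T',x)$ with $T\subseteq T'$.

For (1), atoms are immediate, and no negative instance begins with a quantifier.

- *Case $B\to B'$.* Let $(T',x')\succeq(T,x)$. If $B'\in T'$, then $B'$ holds there. Otherwise $(T',x',B)\in\mathcal R$. By (2), $B$ fails above $(T',x')$, and hence at $(T',x')$.
- *Case $\Box^yB$.* If $(T,x)\sqsubseteq(T',x')$ and $y\trianglelefteq x'$, then $\Box^yB\in T'$, so $B\in T'$ by saturation.

For (2), take an expansion $U$ with demands in $\mathcal R$. Then $(U,x)$ is a node.

- *Atomic case.* $C$ fails at $(U,x)$.
- *Case $B\to B'$.* By induction, $B'$ fails at a node $(T',x)$ with $U\cup\{B\}\subseteq T'$. By (1), $B$ holds there.
- *Case $\Box^yB$.* $B$ fails at a node $(T',y)$ with $U^\Box\subseteq T'$, so $C$ fails at $(U,x)$.
- *Case ∀.* The body fails at a node $(T',x)$ with $U\subseteq T'$, for a name above the bound. So $C$ fails there.

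By (1) and the definition of a base, the assignment $\alpha\mapsto\hat\alpha$ satisfies $\Gamma$. By (2) and persistency, $A$ fails at its position. ∎

To decide membership in $\mathcal R$, we compare states. Write $(T,x,C)\lesssim(T',x',C')$ if there is a map $h$ between the supports that changes only indices, commutes with taking prefixes, and satisfies $h(T)\subseteq T'$, $h(x)=x'$ and $h(C)=C'$. Here $h$ fixes constants and acts on instances through their paths. Such a map commutes with parents, so it preserves $\trianglelefteq$ and satisfies $h(y)^\circ=y^\circ$.

**Lemma B.1.** If $X$ is downward closed under $\lesssim$, so is $F(X)$.

*Proof.* Let $s=(T,x,C)\lesssim s'$ via $h$, and let $U'$ be an expansion of $s'$ with demands in $X$. Let $U$ consist of the negative instances $B$ with paths in the support of $s$ and $h(B)\in U'$.

Then $U$ contains $T$ and $T_x=T_{h(x)}$. The pair $(U,x)$ is saturated because $h$ preserves $\trianglelefteq$. The condition on atoms is inherited from $U'$. Each demand of $U$ is $\lesssim$ the corresponding demand of $U'$ via $h$, where in the quantifier case we extend $h$ by sending the new path to the new path. So all demands of $U$ lie in $X$. ∎

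**Proof of Theorem 4.5.** By Theorem 2.1 and Lemmas 4.2 and 4.3, the judgment is underivable iff a good base exists.

*Positive judgments.* View the support of a state $(T,x,C)$ as a tree under the prefix order. Its height is at most the quantifier depth $\ell$. Label each path $\pi$ with

- its last classifier, if any;
- the occurrences $B$ with $B\pi\in T$;
- the occurrence underlying $C$, if $\pi$ is the path of $C$;
- whether $\pi=x$.

The root also records $x$ if $x$ is a constant. There are at most $L=2^{O(n)}$ labels. Define the *type* of a path recursively as its label together with the set of types of its children. The number of root types is at most $K=t_\ell$, where $t_0=L$ and $t_{j+1}=L2^{t_j}$.

States with the same root type are related by $\lesssim$ in both directions: from the root down, send each child to a child of the same type. Let $X_0$ be the set of all states and $X_{j+1}=F(X_j)$. By Lemma B.1, each member of this decreasing chain is a union of type classes. Hence $\mathcal R=X_K$.

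Membership in $X_j$ is decidable by recursion on $j$, since a state has finitely many expansions and each has finitely many demands. So $\mathcal R$ is decidable. Replacing all indices of $x$ by $0$ does not affect saturation of $(T_x,x)$, and it moves each demand upward in $\lesssim$. Goodness therefore needs checking only for the finitely many names with all indices $0$. There are finitely many bases, so we can try them all.

*Quantifier-free upper bound.* Consider the following game. At each state, Refuter chooses an expansion and Prover chooses one of its demands. A player who cannot move loses, and Refuter wins when a state repeats.

From a state in $\mathcal R$, Refuter wins by staying in $\mathcal R$. From any other state, Prover wins by decreasing the least $j$ for which the current state lies outside $X_j$.

Along a play, the boxed part $T^\Box$ only grows. So at most $n(n+1)$ distinct states arise as demands of the form $(U^\Box,y,B)$. Between two such moves, $x$ is fixed and $T$ only grows, which allows at most $n(n+1)$ distinct states. Plays therefore have length $O(n^4)$.

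Thus $\mathcal R$ is decidable in alternating polynomial time, and hence in polynomial space [4]. The bases can be enumerated in polynomial space, and each needs polynomially many membership tests.

*Lower bound.* Implicational intuitionistic logic is PSPACE-hard [20]. Given an implicational formula $B$, replace each atom $p_i$ by $\Box^{\gamma_i}p$, in the context of declarations $\gamma_i\succeq{!}$. If $B$ is provable, the result is derivable using Hyp, →I and →E.

Otherwise take a Kripke countermodel of $B$, with order $\preceq$. Add a new root and elements $y_i$. For each old element $x$, put $x\sqsubseteq y_i$ iff $p_i$ fails at $x$. Let $p$ be false everywhere. On old elements, $\Box^{y_i}p$ agrees with $p_i$, so this structure refutes the judgment. ∎

**Proof of Proposition 4.6.** Suppose a point $u$ of a finite model forces the premise of $\Phi^+$ but not $p$. By finiteness, choose $u$ so that every $u'\ge u$ not forcing $p$ satisfies $u'\le u$.

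The quantified formula fails at $u$. So for some $P=\Box^ap$, there is $u'\ge u$ that forces $(P\to p)\to P$ but not $P$. If $u''\ge u'$ forces $P$, then $u''\not\le u'$, so $u''\not\le u$, and therefore $u''$ forces $p$. Thus $u'$ forces $P\to p$, and hence $P$, a contradiction.

For underivability, take elements $!$, $x_j$ and $y_i$ for $i,j\in\mathbb N$. Put $x_j\preceq x_i$ and $x_j\sqsubseteq y_i$ for $j\le i$, and let $p$ be false everywhere. Then $P_i=\Box^{y_i}p$ holds at $x_j$ iff $j>i$, so $P_i\to p$ fails at every $x_j$.

At $x_j$, therefore, $(P_j\to p)\to P_j$ holds and $P_j$ fails. The quantified formula thus fails at every $x_j$. So the premise of $\Phi^+$ holds at $x_0$, while $p$ does not. ∎

## C Proofs for Section 5

**Proof of Lemma 5.2.** Suppose $\Phi_{\mathcal T}$ is underivable. By Theorem 2.1, some model has a point that forces $I$ and $\forall\delta\succeq{!}.\Theta$ but not $c$. Call such points *live*. We move upward through live points, so that whatever is forced stays forced. Write $u=(w,m)$ for the current live point.

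An *object of colour* $\lambda$ is an element $a$, taken together with $\lambda$, such that $u$ forces $\Box^aq_\lambda$, $\Box^ac\to c$, and all duties of $\lambda$ with $\delta:=a$. For objects $a,b$, with $a$ of colour $\kappa$, write $a\rhd b$ if $u$ forces $\Box^a\Box^bq_\kappa$. This relation survives replacing either object by a $\preceq$-larger object of the same colour.

*Step 1: capturing an element.* Suppose $w\preccurlyeq v$ and $m\sqsubseteq_ve$, and $(v,e)$ forces $q_\lambda$ but not $c$. We claim that at a later live point, $e$ is an object of colour $\lambda$, and $\Box^eB$ is forced for every $B$ forced at $(v,e)$.

The point $(v,m)$ forces all these $\Box^eB$. It also forces $\Theta[\delta:=e]$ but not $\Box^ec$, so it does not force the premise of $\Theta[\delta:=e]$. Hence some point above it forces every $A_j[\delta:=e]$ and $\Box^ec\to c$, but not $c$. That point is as required.

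*Step 2: creating objects.* Since $u$ forces $I$ but not $c$, some $\Box(q_\lambda\to c)$ fails at $u$. Step 1 then gives a first object.

Let $b$ be an object of colour $\lambda$, and let $i\in\{1,2\}$. By (D1), some $\mathrm{No}_\kappa[\delta:=b]$ with $\bar\kappa=\bar\lambda+\mathbf e_i$ fails at $u$. So some $(v,e)$ with $w\preccurlyeq v$ and $m\sqsubseteq_ve$ forces $q_\kappa$ and $\Box^bq_\kappa$ but not $c$. Step 1 gives an object $a$ of colour $\kappa$ with $a\rhd b$.

*Step 3: closing triangles.* Let $a,b,d$ be objects of colours $\kappa,\mu,\lambda$, with $\kappa\sim\mu$ and $\lambda\notin\{\kappa,\mu\}$. Suppose $a\rhd d$ and $b\rhd d$. We claim that at a later live point there is an object $a'\succeq a$ of colour $\kappa$ with $a'\rhd b$.

First, $u$ forces $\Box^a\Box^bt$. To see this, take $m\sqsubseteq e\sqsubseteq e'$ with $a\preceq e$ and $b\preceq e'$, in successively later worlds. Since $a\rhd d$, the formula $\Box^dq_\kappa$ holds at $e$, and so at $e'$. Since $b\rhd d$, the formula $\Box^dq_\mu$ holds at $e'$. Duty (D3) of $d$ gives $t$ at $e'$.

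Next, $u$ forces $\Box^ac\to c$ but not $c$. So some $(v,e)$ with $w\preccurlyeq v$, $m\sqsubseteq_ve$ and $a\preceq_ve$ does not force $c$. This point forces $q_\kappa$ and $\Box^bt$. By duty (D4) of $b$, it does not force $\Box^bq_\kappa\to c$. Thus some $(v',a')\ge(v,e)$ forces $q_\kappa$ and $\Box^bq_\kappa$ but not $c$. Apply Step 1 to it.

*Step 4: excluding clashes.* Suppose $a\rhd b$ and the colour of $a$ clashes with that of $b$. Duty (D2) of $b$ makes $u$ force $\Box^ac$, and hence $c$. This is impossible.

*Step 5: building a square.* Fix $n$. By Step 2, create objects $g_{i,j}$ for $0\le i,j\le n$ with

$$g_{i+1,0}\rhd g_{i,0},\qquad g_{i,j+1}\rhd g_{i,j},$$

where the residue $\bar\kappa$ of the colour of $g_{i,j}$ is that of $g_{0,0}$ plus $(i,j)$.

We now obtain all horizontal edges, row by row. Suppose $g_{i+1,j}\rhd g_{i,j}$. Step 3 with $d=g_{i,j}$ gives $g_{i,j+1}\rhd g_{i+1,j}$. Step 3 with $d=g_{i+1,j}$ then gives $g_{i+1,j+1}\rhd g_{i,j+1}$. Each application replaces one object by a larger one of the same colour, which preserves all earlier edges.

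By Step 4, the colours of the $g_{i,j}$ tile the square. Since $n$ was arbitrary, compactness gives a tiling of the plane. ∎

**Proof of Lemma 5.3.** Let $\tau$ tile $G$, where $G$ is $\mathbb Z^2$ or $(\mathbb Z/N)^2$. In the second case, repeat the tiling so that $4\mid N$. Put $\mathrm{col}(a)=(\tau(a),a\bmod4)$. Write $a\sim b$ if $a-b$ is nonzero with coordinates in $\{-1,0,1\}$. Then

$$a\sim d,\quad b\sim d,\quad\mathrm{col}(a)\sim\mathrm{col}(b)\quad\Longrightarrow\quad a\sim b.\tag{2}$$

Indeed, $a-b$ has coordinates in $\{-2,\dots,2\}$, and its residue modulo $4$ excludes both the zero vector and a coordinate $\pm2$.

*The structure $M$.* Its elements are

- three special elements $!$, $m$, $z$, and the elements of $G$;
- a *pair* $[a,b]$ for all $a,b\in G$ with $a\not\sim b$, including $a=b$;
- a *flag* $f_{\kappa,d}$ for each $d\in G$ and each colour $\kappa\ne\mathrm{col}(d)$.

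Say that $a\in G$ *hides* $f_{\kappa,d}$ if $\mathrm{col}(a)=\kappa$ and $a\sim d$. Put $b\preceq[a,b]$ and $d\preceq f_{\kappa,d}$. The proper $\sqsubseteq$-successors of the non-root elements are as follows.

| Element | Proper $\sqsubseteq$-successors |
|---|---|
| $m$ | all other non-root elements |
| $a\in G$ | $z$, all pairs containing $a$, all flags not hidden by $a$ |
| $[a,b]$ | all flags hidden by neither $a$ nor $b$ |
| $z$, flags | none |

This relation is transitive. It contains $\preceq$, because $d$ does not hide $f_{\kappa,d}$. The atoms are false exactly as follows:

- $r$ at $!$ and $z$;
- $t$ at $!$, on $G$, and at all pairs;
- $q_\kappa$ at $!$, $m$, $z$, the flags $f_{\kappa,d}$, and the $d\in G$ with $\mathrm{col}(d)\ne\kappa$.

These sets are $\preceq$-downward closed, so $M$ is a structure. It is finite if $G$ is. The formula $c=\Box r$ is false exactly on $\{!,m,z\}\cup G$.

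Let $\kappa\ne\mathrm{col}(d)$. The only elements $\succeq d$ where $q_\kappa$ fails are $d$ and $f_{\kappa,d}$, and $d\sqsubseteq f_{\kappa,d}$. Hence

$$\Box^dq_\kappa\text{ holds at }x\iff x\not\sqsubseteq f_{\kappa,d}.\tag{3}$$

*The duties.* Fix $d\in G$ with colour $\lambda$. We check that all duties of $\lambda$ hold at $m$ for $\delta:=d$. The elements where $q_\kappa$ holds and $c$ fails are the $a\in G$ of colour $\kappa$. So by (3), for $\kappa\neq\lambda$, the formula $\mathrm{No}_\kappa$ fails at $m$ iff some $a\sim d$ has colour $\kappa$.

- *Case (D1).* The neighbour $d+\mathbf e_i$ falsifies one premise at $m$, and $m$ is $\preceq$-maximal.
- *Case (D2).* The only neighbour of $d$ with residue $\bar\lambda+\mathbf e_i$ is $d+\mathbf e_i$. Its colour does not clash with $\lambda$, since $\tau$ is a tiling.
- *Case (D3).* Apart from the root, $t$ fails only on $G$ and at pairs. By (3), the two premises cannot both hold at $a\in G$, since $a$ hides flags of one colour only. If both hold at $[a,b]$, then $a$ and $b$ are neighbours of $d$ with colours $\kappa,\mu$ in some order. By (2), $a\sim b$, a contradiction.
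- *Case (D4).* Consider $a\in G$ of colour $\kappa$ at which $\Box^dt$ holds. The pair $[a,d]$ cannot exist, so $a\sim d$. By (3), $\Box^dq_\kappa$ holds at $a$. Thus the premise $\Box^dq_\kappa\to c$ fails at $a$.

*The formula $\Phi_{\mathcal T}$.* Implications are evaluated classically at the $\preceq$-maximal element $m$, and $c$ is false there. The formula $I$ holds at $m$, because any $a\in G$ falsifies one of its premises.

Consider any value of $\delta$. If $\Box^\delta c$ holds at $m$, so does $\Theta$. Otherwise $\delta\in\{!,m,z\}\cup G$.

- For $\delta\in\{!,m,z\}$, every guard $\Box^\delta q_\lambda$ fails at $m$.
- For $\delta\in G$, only the guard with $\lambda=\mathrm{col}(\delta)$ holds, and its duties were checked above.

In both cases, all $A_j$ and $\Box^\delta c\to c$ hold at $m$. So the premise of $\Theta$ fails there, and $\Theta$ holds. Thus $\Phi_{\mathcal T}$ fails at $m$. ∎

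**Proof of Lemma 5.4.** We use two properties of the structure $M$ just built. Every element is below a $\preceq$-maximal one, which is not the root. Moreover, an atom false at $x$ is false at some $\preceq$-maximal $y\succeq x$. For the latter, use $z$ for $r$, the pairs $[a,a]$ for $t$, and the flags for $q_\kappa$.

*The substitution.* List the subsets of the atoms of $\Phi_{\mathcal T}$ as $P_1,\dots,P_h$. The *ladder* consists of $\preceq$-incomparable elements $u_0,\dots,u_{2h-1}$, with $u_j\sqsubseteq u_i$ iff $i\le j$. The atom $p$ holds at $u_j$ iff $j$ is odd.

Put $\bot=\Box p$ and $\neg B=B\to\bot$. On the ladder, $\bot$ is false and implication is classical. Define

$$E_{-1}=\bot,\qquad E_j=\begin{cases}\Box(p\to E_{j-1})&j\text{ even},\\ \Box(\neg p\to E_{j-1})&j\text{ odd}.\end{cases}$$

By induction on $j$, the formula $E_j$ holds at $u_i$ iff $i\le j$. So Boolean combinations of the $E_j$ define every subset of the ladder. For each atom $q$, let $L_q$ define $\{u_{2i-1}:q\notin P_i\}$, and put

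$$\sigma q=\neg\neg L_q\to p .$$

This substitution depends only on $\mathcal T$.

*The structure $M'$.* Add the ladder to $M$, and make $p$ false on $M$. Put $x\sqsubseteq u_j$ for all $x\in M$ and all $j$, and put ${!}\preceq u_j$ for all $j$. Also put $x\preceq u_{2i-1}$ whenever $x$ is below a $\preceq$-maximal element of $M$ whose set of true atoms was $P_i$.

The ladder is upward closed under both relations, so its truth values are as computed above. The formula $\bot$ is false throughout $M'$, and every element is $\preceq$-below a ladder element. Hence $\neg\neg L_q$ holds at $x$ iff $L_q$ holds at every ladder element $\succeq x$.

The formula $\sigma q$ holds on the whole ladder, since $p$ holds at odd indices and $L_q$ fails at even ones. At $x\in M$, it therefore fails iff there is $x'\succeq x$ in $M$ such that all ladder elements above $x'$ satisfy $L_q$. We may take $x'$ maximal in $M$. Such an $x'$ has exactly one ladder element above it, which satisfies $L_q$ iff $q$ was false at $x'$. By the second property of $M$, the formula $\sigma q$ fails at $x$ in $M'$ iff $q$ fails at $x$ in $M$.

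Two inductions on a quantifier-free formula $B$ now give the following.

1. $\sigma B$ holds on the ladder under every assignment.
2. For assignments into $M$ and $x\in M$, the formula $\sigma B$ holds at $x$ in $M'$ iff $B$ holds at $x$ in $M$.

In (2), all new successors lie on the ladder, where consequents and bodies hold by (1).

So at $m$, the formula $\sigma I$ holds, $\sigma c$ fails, and $\sigma\Theta$ holds for every value of $\delta$ in $M$. If $\delta$ lies on the ladder, then $\Box^\delta\sigma c$ holds everywhere by (1), so $\sigma\Theta$ holds as well. Hence $M'$ refutes $\sigma\Phi_{\mathcal T}$, and it is finite whenever $M$ is. ∎
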